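\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\qed}{\mbox{}\hspace*{\fill}\nolinebreak\mbox{$\rule{0.6em}{0.6em}$}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}

\title{A Short Proof of the Lower Bound for Embedding into Distributions over
Excluded Minor Graph Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carroll and Goel~\cite{CG} proved that for every graph $M$ on $k$ vertices,
there are $N$-vertex graphs of treewidth $k+1$ that need distortion
$\Omega(\log N)$ in any embedding into a distribution over graphs with no $M$
minor. They bound the distortion of subdivided graphs, pack such subdivisions
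into the source graph at every scale, and add up the scales.

We give a short, self-contained proof that needs no distortion bound for
subdivisions, no packing of them, and no sum over scales. The source graph is
built by repeated edge replacement, and we show that undoing one round lowers
an average price on the edges by a fixed amount. For $k\ge3$ the proof also
works with sources of treewidth $k-1$, which is the least possible when
$M=K_k$.
\end{abstract}

\section{Introduction}

A common way to solve a problem on a {\em source metric} is to replace it by a
random {\em target metric} of simpler structure, in which no distance shrinks
and no distance grows much in expectation. The loss in the solution is
governed by this growth, so one wants to know how small it can be made for a
given class of targets.

For trees the answer is known. Following Alon {\em et al.}~\cite{AKPW} and
Bartal~\cite{Bartal}, Fakcharoenphol {\em et al.}~\cite{FRT} embedded every
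$N$-point metric into a distribution over trees with distortion $O(\log N)$.
Gupta {\em et al.}~\cite{GNRS} gave a matching lower bound with sources of
treewidth $2$, closely related to the examples of Imase and Waxman~\cite{IW}
for online Steiner trees.

Carroll and Goel~\cite[Theorem 3.3]{CG} extended the lower bound from trees to
any family that excludes a $k$-vertex minor, using sources of treewidth $k+1$.
Chakrabarti {\em et al.}~\cite{CJLV} showed that a family closed under
$2$-sums embeds with constant distortion into distributions over a minor closed
family only if it is contained in that family. (We follow the account of Lee
and Sidiropoulos~\cite{LS}, who supplied one case.) This already separates
each treewidth from the next. Filtser and Le~\cite{FL} later used a recursive
construction to bound the trade-off between treewidth and distortion for
planar sources.

We give a simpler proof of the theorem of Carroll and Goel. The sources are
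unweighted, and the targets may have arbitrary edge lengths and extra vertices.
The bound is $\Omega(\log N/(k^3\log k))$ with an absolute constant, the same
order as their calculation gives. We cite nothing in the proof beyond two
textbook facts about treewidth.

\subsection{Techniques}

As in~\cite{GNRS,CG}, we build the source by repeatedly replacing every edge
with a gadget made of edge-disjoint shortest paths, and we bound the average
stretch of an edge in a single target. Carroll and Goel then take three steps.
They prove a distortion bound for long subdivisions, by extending the embedding
to a continuous map. They count edge-disjoint subdivisions in the source at
each scale. Finally, they color each edge by the scales at which it is
stretched, and control repeated charges with a geometric series.

We replace these steps by an induction that looks at one round of the
construction. Draw each source edge $e$ along a shortest path of the target,
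and call the length of this path its price $c(e)$. If the paths of $e$ and $f$
meet, then $c(e)+c(f)$ is at least twice the distance from $e$ to $f$. Our main
idea is to forget the target metric and to keep only this inequality,
{\em weakened by an additive $1$}. When a round is undone, distances and prices
are scaled down, and so is the additive error. This leaves room to remove one
unit of price from every copy of the gadget. That unit is available because
each copy has two disjoint edges whose drawings meet. The average price
therefore falls by a constant in each round, and it can never become negative.

The fact about disjoint edges (Lemma~\ref{lem:meet}) is known, and we include
its few lines of proof. It appears with essentially this proof in Bonnet
{\em et al.}~\cite[Lemma 2]{BKLLM}, following Korhonen and
Lokshtanov~\cite{KL}; see also Lee~\cite{Lee} and Benjamini
{\em et al.}~\cite{BKT}. Chepoi {\em et al.}~\cite{CDNRV} used a statement of
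this kind to bound the distortion of a single embedding. A fixed gain per round
of a recursive construction is also familiar from the Euclidean lower bound of
Newman and Rabinovich~\cite{NR}. The contribution of this paper is the
induction on prices (Claim~\ref{clm:step}).

\section{Definitions and Preliminaries}

All graphs are finite and simple. Source graphs are connected and have edges of
length $1$. Target graphs may have any non-negative edge lengths. We write
$d_G$ for the shortest path distance in $G$, and $|G|$ for its number of
vertices. For edges $e$ and $f$, let $d_G(e,f)$ be the least distance between
an endpoint of $e$ and an endpoint of $f$. Two edges are {\em disjoint} if they
have no common endpoint, and two subgraphs {\em meet} if they have a common
vertex.

\begin{definition}
A map $\Phi:V_G\to V_U$ is {\em dominating} if
$d_U(\Phi(x),\Phi(y))\ge d_G(x,y)$ for all $x,y$. An {\em
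$\alpha$-approximation} of $G$ by a distribution over a family $F$ is a random
pair $(U,\Phi)$, with $U\in F$ and $\Phi$ dominating, such that
$\mathrm{E}[d_U(\Phi(x),\Phi(y))]\le\alpha\, d_G(x,y)$ for all $x,y$.
\end{definition}

\begin{definition}
A {\em tree decomposition} of $G$ is a tree whose nodes are subsets of $V_G$,
called {\em bags}, such that each edge lies in some bag and the bags containing
any given vertex form a non-empty subtree. The {\em treewidth} of $G$ is the
least $w$ for which there is one with all bags of size at most $w+1$.
\end{definition}

The two facts we use are that $K_n$ has treewidth $n-1$, and that taking a
minor does not increase treewidth~\cite{Diestel}.

\begin{definition}
A {\em drawing} of $G$ in $U$ assigns to each edge $e$ of $G$ a non-empty
connected subgraph $W_e$ of $U$, its {\em region}, so that edges with a common
endpoint have regions that meet. A {\em priced drawing} also assigns to each
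edge a {\em price} $c(e)\ge0$, so that
\begin{equation}\label{eq:price}
c(e)+c(f)\ \ge\ 2\,d_G(e,f)-1\qquad\mbox{whenever $W_e$ meets $W_f$.}
\end{equation}
\end{definition}

\section{Distributions over Minor Excluded Families}

\subsection{Outline}

We construct a gadget $B$ with $m$ edges, and obtain $H_i$ from a single edge
by $i$ rounds of replacing every edge with $B$. In a target with no $K_n$
minor, a priced drawing of $H_i$ yields a priced drawing of $H_{i-1}$ whose
average price is smaller by $1/m$. So the average price of $H_i$ is at least
$i/m$. The theorem follows by taking the price of an edge to be its stretch.

\subsection{Results}

The excluded minor enters only through the following lemma, which involves no
distances in the target.

\begin{lemma}\label{lem:meet}
Let $n\ge3$, and let $S$ be obtained from $K_n$ by replacing each edge with a
path of length at least $3$. If $U$ has no $K_n$ minor, then every drawing of
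$S$ in $U$ has two disjoint edges whose regions meet.
\end{lemma}

\begin{proof}
Suppose instead that regions meet exactly when their edges share an endpoint.
For each vertex $a$ of $K_n$, let $A_a$ be the union of the regions of the
edges of $S$ at $a$. For each edge $ab$ of $K_n$, let $C_{ab}$ be the union of
the regions along the path replacing $ab$, omitting its first and last edges.
These subgraphs are connected. The $A_a$ are pairwise disjoint, the $C_{ab}$
are pairwise disjoint, and $C_{ab}$ meets $A_a$ and $A_b$ but no other of the
$A$'s. Contract each $A_a$ to a vertex. Each $C_{ab}$ now contains a path
between the vertices for $a$ and $b$, and these paths form a subdivision of
$K_n$. This is a contradiction.
\end{proof}

The theorem of Carroll and Goel is the case $n=|M|+2$ of the next statement.

\begin{theorem}\label{thm:main}
Let $F$ be a family of graphs that excludes $M$ as a minor. Let
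$n\ge\max\{3,|M|\}$ and $m=\frac32n(n-1)^2$. For every $i\ge1$ there is a graph
$H_i$, with $m^i$ edges and treewidth $n-1$, such that every
$\alpha$-approximation of $H_i$ by a distribution over $F$ has
\[
\alpha\ \ge\ \frac im\ \ge\ \frac{\log|H_i|}{m\log m}.
\]
\end{theorem}

\begin{proof}
We begin with the gadget $B$, which lays $K_n$ out along a line. Put $L=3(n-1)$
and $q=\binom n2$, so that $m=qL$. Take $n$ vertices $v_0,\ldots,v_{n-1}$,
called {\em hubs}; the {\em terminals} are $v_0$ and $v_{n-1}$. For each pair
$a<b$, add a path from $v_0$ to $v_{n-1}$ with positions $0,1,\ldots,L$. It has
$v_a$ at position $3a$, $v_b$ at position $3b$, and new vertices at all other
interior positions. Then:
\begin{enumerate}
\item[(i)] The $q$ paths partition the $m$ edges of $B$.
\item[(ii)] The terminals are at distance $L$, since every vertex has a single
position and every edge joins consecutive positions.
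\item[(iii)] The segments from $v_a$ to $v_b$, one on each path, form a graph
$S$ as in Lemma~\ref{lem:meet}.
\end{enumerate}

Let $H_0$ be a single edge. Obtain $H_i$ from $H_{i-1}$ by replacing each edge
$e$ with a copy $B_e$ of $B$ whose terminals are the endpoints of $e$, in
either order. Then $H_i$ has $m^i$ edges, and Lemma~\ref{lem:width} below gives
its treewidth. A path from $B_e$ to another copy $B_f$ contains an endpoint of
$e$ and an endpoint of $f$. Between them it crosses at least $d_{H_{i-1}}(e,f)$
copies of $B$ from terminal to terminal. So by (ii),
\begin{equation}\label{eq:far}
d_{H_i}(g,h)\ \ge\ L\,d_{H_{i-1}}(e,f)
\qquad\mbox{for all edges $g$ of $B_e$ and $h$ of $B_f$.}
\end{equation}

\begin{claim}\label{clm:step}
Let $U$ have no $K_n$ minor, and let $i\ge1$. If $H_i$ has a priced drawing in
$U$ with average price $\beta$, then $H_{i-1}$ has one with average price
$\beta-1/m$.
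\end{claim}

\begin{proof}
Let $(W,c)$ be the priced drawing of $H_i$. For an edge $e$ of $H_{i-1}$, let
$T(e)$ be the total price of $B_e$. By (iii) and Lemma~\ref{lem:meet}, two
disjoint edges of $B_e$ have regions that meet, so (\ref{eq:price}) gives
$T(e)\ge1$. By (i), one of the $q$ paths of $B_e$ has total price at most
$T(e)/q$; call it $P_e$. Define
\[
W'_e=\bigcup_{g\in P_e}W_g,\qquad c'(e)=\frac{T(e)-1}{m}.
\]
Since $P_e$ is a path between the endpoints of $e$, the regions $W'_e$ form a
drawing of $H_{i-1}$. The prices $c'(e)$ are non-negative, and their average is
$\beta-1/m$.

It remains to check (\ref{eq:price}). If $W'_e$ meets $W'_f$, then $W_g$ meets
$W_h$ for some edges $g\in P_e$ and $h\in P_f$. We have $T(e)\ge q\,c(g)$ and
$T(f)\ge q\,c(h)$. Hence, by (\ref{eq:price}) for $g,h$ and by (\ref{eq:far}),
\[
c'(e)+c'(f)\ \ge\ \frac{c(g)+c(h)}{L}-\frac2m
\ \ge\ 2\,d_{H_{i-1}}(e,f)-\frac1L-\frac2m
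\ \ge\ 2\,d_{H_{i-1}}(e,f)-1,
\]
where the last step uses $m\ge L\ge3$.
\end{proof}

Now let $U\in F$, and let $\Phi:V_{H_i}\to V_U$ be dominating, with finite
distances between the images. Since $M$ is a subgraph of $K_n$, the graph $U$
has no $K_n$ minor. For each edge $e=xy$ of $H_i$, let $W_e$ be a shortest path
from $\Phi(x)$ to $\Phi(y)$, and let $c(e)$ be its length. A common vertex of
$W_e$ and $W_f$ is within $c(e)/2$ of an end of $W_e$ and within $c(f)/2$ of an
end of $W_f$. Domination then gives $d_{H_i}(e,f)\le(c(e)+c(f))/2$, so this is
a priced drawing.

Apply the claim $i$ times. The price left on the single edge of $H_0$ is
non-negative, so the average of $c$ is at least $i/m$. In an
$\alpha$-approximation every $c(e)$ has expectation at most $\alpha$, and
therefore $\alpha\ge i/m$. Finally, $H_i$ is connected and has a cycle, so
$|H_i|\le m^i$ and $i\ge\log|H_i|/\log m$.
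\end{proof}

\begin{lemma}\label{lem:width}
For $i\ge1$, the treewidth of $H_i$ is $n-1$.
\end{lemma}

\begin{proof}
By (iii), $H_i$ has a $K_n$ minor, which gives the lower bound. For the upper
bound we build, by induction, a tree decomposition with bags of size at most
$n$. One bag suffices for $H_0$. Given the decomposition of $H_{i-1}$, attach
for each edge $e$ the bag of the $n$ hubs of $B_e$ to a bag containing $e$. The
rest of $B_e$ consists of paths $u,z_1,\ldots,z_r,v$ between hubs, with
disjoint interiors. For each such path, attach to the bag of hubs the chain of
bags $\{u,z_1,v\},\{z_1,z_2,v\},\ldots,\{z_{r-1},z_r,v\}$.
\end{proof}

\section{Conclusions}

Graphs of treewidth at most $n-2$ have no $K_n$ minor. So when $F$ consists of
all graphs without a $K_n$ minor, the treewidth $n-1$ in
Theorem~\ref{thm:main} cannot be lowered. The same fact shows that for each
fixed $k\ge2$, there are $N$-vertex graphs of treewidth $k$ that need
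distortion $\Omega(\log N)$ in distributions over graphs of treewidth $k-1$.
The corresponding corollary in~\cite{CG} has $k-3$ in place of $k-1$, and
unbounded distortion for a gap of one is known from~\cite{CJLV}.

We have not tried to optimize the dependence on the excluded minor, and we have
not treated the separate result of~\cite{CG} on grids.

\end{document}
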